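\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\qed{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\def\ZZ{{\mathbb Z}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\KK{{\mathcal K}}
\def\PP{{\mathcal P}}
\def\CAP{{\mathrm{Cap}}}
\def\Cov{{\mathrm{Cov}}}
\def\Ent{{\mathrm{Ent}}}
\def\s{\sigma}

\begin{document}

\title{Polynomial loss of memory for the zero-temperature
stochastic Ising model in two dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that zero-temperature Glauber dynamics on an $N\times N$ grid
forgets its initial state at a polynomial rate, whatever the initial law.
For $2\le t\le N^3$, the mutual information between the configurations at
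times $0$ and $t$ is at most $CN^2t^{-1/3}(\log t)^3$. This is a converse for
the storage problem of Goldfeld, Bresler and Polyanskiy. A simple code
retains $cN^2t^{-1/2}$ bits; we do not determine the exact exponent.
For the dynamics on $\ZZ^2$ started from independent fair spins, we deduce
that the autocorrelation is at most $t^{-1/6+o(1)}$, and that a given spin
has not flipped by time $t$ with probability at most $C(\log t)^{-3/8}$.
\end{abstract}

{\em Running head}: Loss of memory at zero temperature.

\section{Introduction}
In the zero-temperature stochastic Ising model, each site $x$ of the square
lattice carries a spin $\s_t(x)=\pm1$. At rate one, a site adopts the value
held by the majority of its neighbours, and a fair coin decides in case of
a tie. The energy never increases. There are many absorbing states, since a
straight band of equal spins and of width at least two never moves.

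This is the basic lattice model of coarsening after a quench \cite{bray},
and it also serves as a model of a magnetic memory \cite{gbp}. From both
points of view, one wants to know how much of $\s_0$ can still be read in
$\s_t$. There are three standard forms of this question.
\begin{itemize}
\item[(i)] On an $N\times N$ grid, how large can the mutual information
between $\s_0$ and $\s_t$ be made by choosing the initial law? The maximum
is the storage capacity $\CAP_N(t)$.
\item[(ii)] On $\ZZ^2$, starting from independent fair spins, how fast does
the autocorrelation $E[\s_0(0)\s_t(0)]$ decay?
\item[(iii)] In the same setting, what is the tail of the first time $\tau$
at which the origin flips? This is the persistence problem.
\end{itemize}

Question (i) is due to Goldfeld, Bresler and Polyanskiy \cite{gbp}, who work
in discrete time, with $N^2$ steps for one unit of our time. They show that
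the capacity is of order $N^2$ for short times and of order $N$ for
$t=\infty$. In between, they construct a code made of droplets which stores
of order $N^2/t$ bits. To our knowledge, no rate of decay in $t$ has been
proved for $\CAP_N(t)/N^2$.

For (ii) and (iii), power laws are expected: about $t^{-5/8}$ for the
autocorrelation \cite{fh}, and about $t^{-0.22}$ for $P(\tau>t)$
\cite{stauffer}. The closest rigorous results are qualitative. Nanda, Newman
and Stein \cite{nns} prove that each site flips infinitely often, so that
$P(\tau>t)\to0$, and that only finitely many of these flips lower the
energy. Camia, De Santis and Newman \cite{cdn}, building on \cite{gns},
observe that a domain wall which is not monotone can be deformed at no cost
until an energy-lowering flip becomes possible. They conclude that, in a
fixed window, $\s_t$ agrees with an absorbing state with probability tending
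to one.

We prove that $\CAP_N(t)/N^2$ is at most $t^{-1/3}$, up to a logarithmic
factor, until time $N^3$. At that time the capacity is within a logarithmic
factor of its final order $N$. The bound is uniform in the initial law, so
it can be applied after any time $s$. This gives a power law in (ii), and a
rate in (iii). These rates fall short of the expected ones. In (i) a gap
remains between the exponents $1/3$ and $1/2$, and in (iii) we obtain a
power of $\log t$ and not a power of $t$.

The usual way to prove loss of memory is a functional inequality for the
invariant measure, but the invariant measures here are carried by the
absorbing states. Nor can one rely on the walls disappearing: for some
initial laws their density stays bounded below for ever, as in
section~\ref{example}. Instead we use an a priori bound, in Ces\`aro mean, on
the Dirichlet form of the zero-energy flips, with the energy-lowering flips
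acting as a killing term. It comes from entropy production, as in
\cite{gpv}. Two Hardy-type inequalities for this form make the observation
of \cite{gns,cdn} quantitative. They allow us to cut the walls into few
monotone arcs. Such an arc moves as a symmetric exclusion process (see
\cite{spohn,lst}), and a logarithmic Sobolev inequality shows that it
remembers little more than its two endpoints.

\section{Notations and Results.}
\label{notations}
Let $\Lambda=\{1,\dots,N\}^2$ with $N\ge2$, and $\Omega=\{-1,1\}^{\Lambda}$.
The energy of $\s\in\Omega$ is the number of nearest-neighbour pairs in
$\Lambda$ with different spins. We write $\s^x$ for $\s$ flipped at $x$. The
site $x$ is {\em tied} in $\s$ if $\s^x$ and $\s$ have the same energy, and
{\em unstable} if $\s^x$ has lower energy. Tied sites flip at rate $1/2$,
unstable sites at rate $1$, and the other sites do not flip. The same local
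rule defines the process on $\ZZ^2$ (see \cite{liggett}). The letters $c$
and $C$ denote positive absolute constants which may change from line to
line.

We denote entropy by $H(\cdot)$, relative entropy by $H(\cdot\,\|\,\cdot)$,
and mutual information by $I(\cdot\,;\cdot)$, with natural logarithms. The
capacity is
\[
\CAP_N(t):=\sup I(\s_0;\s_t),
\]
where the supremum is over all initial laws on $\Omega$. Our main result is
the following.

\begin{theorem}\label{main}
For $N\ge2$ and $2\le t\le N^3$,
\[
\CAP_N(t)\le C\,N^2\,t^{-1/3}(\log t)^3.
\]
\end{theorem}

The proof rests on three estimates. For a probability $\mu$ on $\Omega$, set
\[
D(x,\s):=
\begin{cases}
\big(\sqrt{\mu(\s)}-\sqrt{\mu(\s^x)}\big)^2&\text{if $x$ is tied in $\s$},\\
\mu(\s)&\text{if $x$ is unstable in $\s$},\\
0&\text{otherwise},
\end{cases}
\]
and $\DD(\mu):=\sum_{x,\s}D(x,\s)$. The first estimate is the a priori bound.

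\begin{lemma}\label{apriori}
Let $\mu_u$ be the law of $\s_u$. For any initial law and any $t\ge2$,
\[
\frac1t\int_0^t\DD(\mu_u)\,du\le C\,N^2\,\frac{\log t}{t}.
\]
\end{lemma}

The other two estimates do not involve time. We view each site as the centre
of a unit square. The corners of these squares are the {\em vertices}
$(i+\frac12,j+\frac12)$ with $0\le i,j\le N$. A {\em wall edge} is a side
separating two different spins. A site is {\em interior} if it has four
neighbours in $\Lambda$. Given an integer $k\ge1$, a vertex is {\em deep} if
$k+1\le i,j\le N-k-1$. A deep vertex meets $0$, $2$ or $4$ wall edges, and
we call it a {\em crossing} if it meets four.

A {\em cap} of length $j\ge1$ in $\s$ is a triple $(x,e,e')$, where $e$ and
$e'$ are perpendicular unit vectors of $\ZZ^2$, such that
\begin{itemize}
\item[(a)] the sites $x+ie$, $0\le i<j$, are interior and have the same spin;
\item[(b)] the sites $x-e$, $x+je$, and $x+ie+e'$ for $0\le i<j$, have the
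opposite spin.
\end{itemize}
Thus a cap is a place where a wall makes a U-turn. Its length is determined
by $\s$, $x$ and $e$.

\begin{lemma}\label{hardy}
Let $a_j(\mu)$ be the mean number of caps of length $j$ under $\mu$, and
$b(\mu)$ the mean number of crossings. Then,
\begin{equation}\label{eq.hardy}
a_j(\mu)\le 8j\,\DD(\mu),\qquad\text{and}\qquad
b(\mu)\le 10k^4\,\DD(\mu)+2^{1-k}N^2.
\end{equation}
\end{lemma}

\begin{proposition}\label{static}
Let $(\xi,\s)$ be a random element of $\Omega\times\Omega$. Let $\mu^{\xi}$
be the law of $\s$ given $\xi$, and $\bar\DD:=E[\DD(\mu^{\xi})]$. For all
integers $n\ge2$ and $k\ge1$,
\begin{equation}\label{eq.static}
I(\xi;\s)\le C\log n\,\Big(\frac{N^2}{n}+kN+n^2k^4\bar\DD
+n^22^{-k}N^2\Big).
\end{equation}
\end{proposition}

Lemmas~\ref{apriori} and \ref{hardy} are proved in section~\ref{bounds}, and
Proposition~\ref{static} and Theorem~\ref{main} in section~\ref{memory}. In
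the latter we also derive two consequences for the process on $\ZZ^2$.

\begin{corollary}\label{auto}
Start the process on $\ZZ^2$ from i.i.d.\ spins. Let $s\ge0$, $t\ge2$, and
let $\zeta$ be a measurable function of $\{\s_u(0),\,u\le s\}$ with values in
$\{-1,0,1\}$. Then,
\begin{equation}\label{eq.auto}
\big|\Cov\big(\zeta,\s_{s+t}(0)\big)\big|\le
C\,(s+\log t)\,t^{-1/6}(\log t)^{3/2}.
\end{equation}
In particular, $|\Cov(\s_0(0),\s_t(0))|\le Ct^{-1/6}(\log t)^{5/2}$.
\end{corollary}

\begin{corollary}\label{persist}
Start the process on $\ZZ^2$ from i.i.d.\ spins of mean zero, and let $\tau$
be the time of the first flip at the origin. Then, for $t\ge2$,
\[
P(\tau>t)\le C(\log t)^{-3/8}.
\]
\end{corollary}

Finally, the example of section~\ref{example} shows that the exponent $1/3$
in Theorem~\ref{main} cannot be replaced by any number larger than $1/2$. It
improves on the order $N^2/t$ of \cite{gbp}.

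\begin{proposition}\label{lower}
For $N\ge2$ and $t\ge1$, we have $\CAP_N(t)\ge c\,(N^2t^{-1/2}+N)$.
\end{proposition}

We use freely the data processing inequality and the inequalities of Pinsker
and Fano (see \cite{ct}). We also use that, for independent
$Z_1,\dots,Z_m$ and any $Y$,
\begin{equation}\label{eq.super}
\sum_{i=1}^m I(Z_i;Y)\le I\big((Z_1,\dots,Z_m);Y\big).
\end{equation}

\section{A priori bounds.}
\label{bounds}
\noindent
{\bf Proof of Lemma~\ref{apriori}.}
Write $\DD=\EE+\KK$, where $\EE$ is the contribution of the tied sites and
$\KK$ that of the unstable ones. The energy lies between $0$ and $2N^2$. It
never increases, and it drops by at least one when an unstable site flips.
Hence,
\begin{equation}\label{eq.energy}
\int_0^t\KK(\mu_u)\,du\le 2N^2.
\end{equation}
For $u>0$, the support of $\mu_u$ does not depend on $u$ and is closed under
the allowed flips. Thus, if $r(x,\s)$ is the flip rate,
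\[
\frac{d}{du}H(\mu_u)=\sum_{x,\s}\mu_u(\s)\,r(x,\s)
\log\frac{\mu_u(\s)}{\mu_u(\s^x)}.
\]
A site is tied in $\s$ if and only if it is tied in $\s^x$. Since
$(\alpha-\beta)\log(\alpha/\beta)\ge4(\sqrt\alpha-\sqrt\beta)^2$, the tied
sites contribute
\[
\frac14\sum_{x\text{ tied in }\s}\big(\mu_u(\s)-\mu_u(\s^x)\big)
\log\frac{\mu_u(\s)}{\mu_u(\s^x)}\ \ge\ \EE(\mu_u).
\]
For the unstable sites we use
$\alpha\log(\alpha/\beta)\ge-\alpha\log t-\beta/t$, which is the inequality
$\log y\le y$ at $y=\beta/(\alpha t)$. As $\sum_{x,\s}\mu_u(\s^x)=N^2$, we get
\[
\frac{d}{du}H(\mu_u)\ge\EE(\mu_u)-\KK(\mu_u)\log t-\frac{N^2}{t}.
\]
We integrate, using $0\le H\le N^2\log2$ and (\ref{eq.energy}). This gives
\[
\int_0^t\EE(\mu_u)\,du\le N^2(\log 2+2\log t+1),
\]
and the lemma follows.
\qed

\noindent
{\bf Proof of Lemma~\ref{hardy}.}
We omit $\mu$ from the notation.

\noindent
\underline{Step 1}: Caps.
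Let $(x,e,e')$ be a cap of length $j$ in $\s$. If $j=1$, then $x$ is
unstable. If $j\ge2$, then $x$ disagrees with $x-e$ and $x+e'$, so it is
tied or unstable. When it is tied, $(x+e,e,e')$ is a cap of length $j-1$ in
$\s^x$, and the map $(\s,x,e,e')\mapsto(\s^x,x+e,e,e')$ is one-to-one. In
all cases,
\begin{equation}\label{eq.step}
\sqrt{\mu(\s)}\le \sqrt{D(x,\s)}+1_{\{x\text{ tied in }\s\}}\sqrt{\mu(\s^x)}.
\end{equation}
Let $d_j$ be the sum of $D(x,\s)$ over all $\s$ and all caps $(x,e,e')$ of
length $j$ in $\s$. By (\ref{eq.step}) and the triangle inequality in
$\ell^2$,
\[
\sqrt{a_j}\le\sqrt{d_j}+\sqrt{a_{j-1}},\qquad\text{with }a_0:=0.
\]
There are eight choices of $(e,e')$, and $(\s,x,e)$ determines the length.
Hence $\sum_jd_j\le8\DD$, and
$a_j\le(\sum_{i\le j}\sqrt{d_i})^2\le8j\DD$.

\noindent
\underline{Step 2}: From crossings to corners.
Let $v=(v_1+\frac12,v_2+\frac12)$ be a deep vertex, and write $[i,j]$ for the
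site $(v_1+i,v_2+j)$. These sites are interior for $0\le i,j\le k$. Let $B_v$
be the event that the $2k$ sites $[i,0]$ and $[0,i]$, $1\le i\le k$, all have
the spin opposite to that of $[1,1]$.

Assume that $v$ is a crossing, so that $[0,0]$ and $[1,1]$ have some spin
$\epsilon$, while $[0,1]$ and $[1,0]$ have spin $-\epsilon$. Suppose that
the spins of $([i,1],[i,0])$ differ from $(\epsilon,-\epsilon)$ for some
$i\le k$, and take the least such $i\ge2$. If $[i,1]$ has spin $-\epsilon$,
then the sites $[1,1],\dots,[i-1,1]$ form a cap. Otherwise $[i,0]$ has spin
$\epsilon$, and the sites $[1,0],\dots,[i-1,0]$ form a cap. The same argument
applies in the vertical direction. Thus, either $B_v$ occurs, or there is a
cap $(x,e,e')$ of length less than $k$ with $v=x+(e'-e)/2$. By Step 1,
\begin{equation}\label{eq.cross}
b\le 8k^2\DD+\sum_{v\text{ deep}}\mu(B_v).
\end{equation}

\noindent
\underline{Step 3}: A corner can be eroded in many ways.
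Let $\mathcal Y$ be the set of Young diagrams contained in
$\{1,\dots,k\}^2$, so that $|\mathcal Y|=\binom{2k}{k}\ge2^k$. Fix $v$,
$\s\in B_v$ and $\lambda\in\mathcal Y$, and let $\epsilon$ be the spin of
$[1,1]$. List the sites $[i,j]$, $(i,j)\in\lambda$, in lexicographic order as
$x_1,x_2,\dots$. Let $\s^{(m)}$ be $\s$ flipped at $x_1,\dots,x_m$. We
perform these flips in turn, and we stop at the first $m$ for which $x_m$ is
not tied in $\s^{(m-1)}$. If this never happens, we call $(\s,\lambda)$
successful, and denote the final configuration by $\s^{\lambda}$.

We claim that, when $x_m$ is reached, it has spin $\epsilon$ and its left and
lower neighbours have spin $-\epsilon$. It is then either unstable or tied,
and if it is tied its right and upper neighbours have spin $\epsilon$. The
claim follows by induction. The left and lower neighbours of $x_m$ either
appear in the definition of $B_v$ or have already been flipped. For $m>1$,
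the site $x_m$ is the right or upper neighbour of an earlier site, which was
tied when it was flipped.

Now let $(\s,\lambda)$ be successful. In $\s^{\lambda}$, the sites of
$\lambda$ have spin $-\epsilon$, and their right and upper neighbours outside
$\lambda$ have spin $\epsilon$. If $\lambda$ is empty, $[1,1]$ has spin
$\epsilon$. The value of $\epsilon$ can be read from the site $[1,0]$.
Therefore $\s^{\lambda}$ determines $\lambda$, row by row, and then $\s$. So,
for each $v$,
\begin{equation}\label{eq.inj}
\sum_{(\s,\lambda)\text{ successful}}\mu(\s^{\lambda})\le1.
\end{equation}
Iterating (\ref{eq.step}) and using Cauchy-Schwarz,
\[
\mu(\s)\le 2\cdot1_{\{(\s,\lambda)\text{ successful}\}}\,\mu(\s^{\lambda})
+2k^2\sum_{m=1}^{|\lambda|}D(x_m,\s^{(m-1)}).
\]
For fixed $\lambda$ and $m$, the map $(v,\s)\mapsto(x_m,\s^{(m-1)})$ is
one-to-one. We sum over $v$ and $\s\in B_v$, and average over $\lambda$. With
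(\ref{eq.inj}), this gives
\[
\sum_{v\text{ deep}}\mu(B_v)\le2^{1-k}N^2+2k^4\DD.
\]
Together with (\ref{eq.cross}), this is the second bound in (\ref{eq.hardy}).
\qed

\section{Loss of memory.}
\label{memory}
We need one known inequality. For a probability $\pi$, let
$\Ent_{\pi}(g)=\pi(g\log g)-\pi(g)\log\pi(g)$. The logarithmic Sobolev
inequality for random transpositions \cite{dsc,ly} states that, for $\pi$
uniform on the permutations of $\ell\ge2$ objects and any function $f$,
\[
\Ent_{\pi}(f^2)\le C\,\frac{\log\ell}{\ell}\sum_{i<j}
\pi\big((f^{ij}-f)^2\big),
\]
where $f^{ij}$ is $f$ evaluated after exchanging the objects in positions
$i$ and $j$. This exchange is a product of fewer than $2\ell$ exchanges of
adjacent positions, each used at most twice. By Cauchy-Schwarz,
\begin{equation}\label{eq.lsi}
\Ent_{\pi}(f^2)\le C\ell^2\log\ell\,\sum_{i<\ell}
\pi\big((f^{i,i+1}-f)^2\big).
\end{equation}
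A lattice path is {\em monotone} if its horizontal steps all have the same
direction, and so do its vertical steps. A uniform monotone path with given
endpoints is obtained by permuting the steps uniformly. Hence
(\ref{eq.lsi}) holds for the uniform measure on such paths. By tensorization,
it holds for a product of such measures, with $\ell\ge2$ a bound on the
lengths and the sum running over all the paths.

\medskip
\noindent
{\bf Proof of Proposition~\ref{static}.}

\noindent
\underline{Step 1}: The skeleton of a configuration.
Let $G$ be the set of vertices $(i+\frac12,j+\frac12)$ which are not deep, or
for which $i$ or $j$ is a multiple of $n$. Then $|G|\le C(N^2/n+kN)$. The
other vertices form rectangles with sides shorter than $n$, no two of them
adjacent. We call these rectangles cells.

We mark some wall edges of $\s$, in two stages. First, we mark those with an
endpoint which is in $G$ or is a crossing. The remaining wall edges form
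vertex-disjoint simple paths and cycles, each inside one cell, which we call
{\em pieces}. Each vertex of a piece meets exactly two wall edges.

Second, we orient each piece and list its vertical steps in order (in cyclic
order for a cycle). Whenever two successive steps of this list have opposite
directions, we mark both. We do the same with the list of horizontal steps.
The result does not depend on the orientation. Two steps marked together are
joined by a straight run of $j$ steps, with $1\le j\le n$. The $j$ sites
enclosed by this U-turn have the same spin, because no further wall edge
meets the run. They form a cap, and different U-turns give different caps.

The wall edges which are still unmarked form vertex-disjoint monotone paths
with at most $2n$ steps, which we call {\em arcs}. Each endpoint of an arc is
an endpoint of a marked edge, so there are no more arcs than marked edges.
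The {\em skeleton} $\kappa(\s)$ consists of the spin at the site $(1,1)$, the
set of marked edges, and the set of pairs of endpoints of the arcs.

For a skeleton $\kappa$, let $\PP_{\kappa}$ be the product, over its pairs of
endpoints, of the sets of all monotone paths joining the pair. We do not ask
these paths to avoid each other or the marked edges. Let $\pi_{\kappa}$ be
the uniform measure on $\PP_{\kappa}$. A configuration is determined by its
skeleton and its arcs, so we identify $\{\s:\kappa(\s)=\kappa\}$ with a
subset $\Omega_{\kappa}$ of $\PP_{\kappa}$. For a probability $\mu$ on
$\Omega$, set
\[
J(\mu):=\sum_{\kappa}\mu(\Omega_{\kappa})\,
H\big(\mu(\cdot\,|\,\Omega_{\kappa})\,\|\,\pi_{\kappa}\big).
\]
The conditional mutual information $I(\xi;\s\,|\,\kappa(\s))$ is the mean
relative entropy of the law of $\s$ given $(\xi,\kappa(\s))$ with respect to
its law given $\kappa(\s)$. Replacing the latter by $\pi_{\kappa(\s)}$ can
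only increase this mean. Thus, by the chain rule,
\begin{equation}\label{eq.chain}
I(\xi;\s)\le H(\kappa(\s))+E[J(\mu^{\xi})].
\end{equation}

\noindent
\underline{Step 2}: The entropy of the skeleton.
Let $M$ be the mean number of marked edges. By Lemma~\ref{hardy}, applied to
each $\mu^{\xi}$,
\begin{align}
M&\le4|G|+4E[b(\mu^{\xi})]+2\sum_{j\le n}E[a_j(\mu^{\xi})]\notag\\
&\le C\Big(\frac{N^2}{n}+kN+(n^2+k^4)\bar\DD+2^{-k}N^2\Big).\label{eq.M}
\end{align}
A Bernoulli variable of mean $p$ has entropy at most $p\log(e/p)$, and hence
at most $p(1+3\log n)+n^{-3}$. Besides one spin, the skeleton is described by
at most $2N^2$ indicators for the edges and $n^2N^2$ indicators for the pairs
of vertices of a common cell. The means of these indicators add up to at most
$2M$. By subadditivity of entropy,
\begin{equation}\label{eq.skeleton}
H(\kappa(\s))\le\log2+2M(1+3\log n)+2N^2/n.
\end{equation}

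\noindent
\underline{Step 3}: The arcs. We show that for any $\mu$,
\begin{equation}\label{eq.J}
J(\mu)\le Cn^2\log n\,\big(\DD(\mu)+b(\mu)\big).
\end{equation}
Let $f_{\kappa}$ be the function on $\PP_{\kappa}$ equal to $\sqrt{\mu}$ on
$\Omega_{\kappa}$ and to zero elsewhere. Then
$J(\mu)=\sum_{\kappa}|\PP_{\kappa}|\,\Ent_{\pi_{\kappa}}(f_{\kappa}^2)$.
Write $\omega\sim\s$ if $\omega\in\PP_{\kappa}$ is obtained from $\s$ by
exchanging two consecutive perpendicular steps of one arc. In
(\ref{eq.lsi}), a term vanishes unless one of its two arguments is in
$\Omega_{\kappa}$. Hence,
\begin{equation}\label{eq.moves}
J(\mu)\le Cn^2\log n\sum_{\kappa}\sum_{\s\in\Omega_{\kappa}}
\sum_{\omega\sim\s}\big(f_{\kappa}(\omega)-f_{\kappa}(\s)\big)^2.
\end{equation}
Consider one term. The two exchanged steps are adjacent sides of the square
centred at some site $x$. The exchange replaces them by the other two sides,
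which meet at a vertex $w$. Since cells are rectangles, $w$ is in the same
cell as the arc. In particular, $w$ is deep and $x$ is interior. There are
two cases.

(a) No wall edge of $\s$ meets $w$. Then $x$ is tied, and the wall of $\s^x$
is obtained from that of $\s$ by the exchange. The crossings and the marks of
the first stage are unchanged. The pieces are unchanged too, except for the
exchange within one of them. Exchanging a horizontal step with a vertical one
alters neither the list of vertical steps nor that of horizontal steps, and
the two steps which move are unmarked. So the marks of the second stage are
unchanged, and so are the endpoints of the arcs. Therefore
$\omega=\s^x\in\Omega_{\kappa}$, and the term equals $D(x,\s)$.

(b) Some wall edge of $\s$ meets $w$. This edge is not moved by the exchange.
In $\omega$, the arcs and the marked edges thus have more than two incidences
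with $w$, which is a vertex of an arc. This is impossible in
$\Omega_{\kappa}$, so $f_{\kappa}(\omega)=0$ and the term equals $\mu(\s)$.
If $x$ is unstable, this is $D(x,\s)$. Otherwise $x$ is tied, and the wall
edges of $\s$ at $w$ are the two edges at $w$ which are not sides of the
square of $x$. Then $w$ is a crossing of $\s^x$, and
$\mu(\s)\le2D(x,\s)+2\mu(\s^x)$.

In both cases, the term is at most
\[
2D(x,\s)+2\mu(\s^x)1_{\{w\text{ is a crossing of }\s^x\}}.
\]
The triple $(\s,x,w)$ determines the term. Each site has four vertices, and
each vertex belongs to at most four sites. So the sum in (\ref{eq.moves}) is
at most $8\DD(\mu)+8b(\mu)$, which proves (\ref{eq.J}).

By (\ref{eq.J}) and Lemma~\ref{hardy},
\[
E[J(\mu^{\xi})]\le Cn^2\log n\,(k^4\bar\DD+2^{-k}N^2).
\]
With (\ref{eq.chain}), (\ref{eq.M}) and (\ref{eq.skeleton}), this gives
(\ref{eq.static}).
\qed

\noindent
{\bf Proof of Theorem~\ref{main}.}
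Fix the law of $\xi=\s_0$, and let $\mu_u^{\xi}$ be the law at time $u$ of
the process started from $\xi$. We apply Lemma~\ref{apriori} to each $\xi$ and
take expectations. This yields a deterministic time $u\le t$ such that
\[
E[\DD(\mu_u^{\xi})]\le CN^2\,\frac{\log t}{t}.
\]
By the Markov property, $I(\s_0;\s_t)\le I(\s_0;\s_u)$. We apply
Proposition~\ref{static} to $(\s_0,\s_u)$ with
\[
k=\lceil\log_2t\rceil,\qquad\text{and}\qquad
n=1+\lceil t^{1/3}(\log t)^{-5/3}\rceil.
\]
We obtain
\begin{align*}
I(\s_0;\s_t)&\le C\log t\,\Big(\frac{N^2}{n}+N\log t
+N^2n^2\,\frac{(\log t)^5}{t}\Big)\\
&\le CN^2t^{-1/3}(\log t)^{8/3}+CN(\log t)^2.
\end{align*}
As $t\le N^3$, we have $N\le N^2t^{-1/3}$, and the theorem follows.
\qed

\noindent
{\bf Proof of Corollary~\ref{auto}.}
We attach to the sites of $\ZZ^2$ independent initial spins, Poisson clocks
of rate one, and tie-breaking coins. The same data drive the process on
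$\ZZ^2$ and the process in any finite box.

Let $R=\lceil 8es+\log_2t\rceil$. Let $\zeta_x$ be the function $\zeta$,
evaluated on the trajectory of the site $x$ for the process in the box
$x+[-R,R]^2$. If $\zeta_0\ne\zeta$, then there is a nearest-neighbour path of
$R$ sites, ending at the origin, whose clocks ring in succession before time
$s$. Hence,
\begin{equation}\label{eq.speed}
P(\zeta_0\ne\zeta)\le\frac{(4s)^R}{R!}\le2^{-R}\le\frac1t.
\end{equation}

Now fix $s$ and $t$, let $N$ be large, and let $\s^N$ be the process in
$\Lambda$. Let $A_N$ be the set of points of $\Lambda\cap(2R+1)\ZZ^2$ at
distance at least $\sqrt N$ from $\ZZ^2\setminus\Lambda$. The variables
$\{\zeta_x,\,x\in A_N\}$ are independent, since their boxes are disjoint.
They depend only on the data up to time $s$. So, given $\s^N_s$, this family
is independent of $\s^N_{s+t}$. By Pinsker's inequality, (\ref{eq.super}) and
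data processing,
\[
\frac12\sum_{x\in A_N}\Cov\big(\zeta_x,\s^N_{s+t}(x)\big)^2
\le\sum_{x\in A_N}I(\zeta_x;\s^N_{s+t})
\le I(\s^N_s;\s^N_{s+t})\le\CAP_N(t).
\]
Let $N\to\infty$. By the path counting used for (\ref{eq.speed}), each
covariance on the left tends to $\Cov(\zeta_0,\s_{s+t}(0))$, uniformly in
$x\in A_N$. Also, $|A_N|/N^2\to(2R+1)^{-2}$. Theorem~\ref{main} then gives
\[
\Cov\big(\zeta_0,\s_{s+t}(0)\big)^2\le CR^2\,t^{-1/3}(\log t)^3.
\]
By (\ref{eq.speed}), replacing $\zeta_0$ by $\zeta$ changes the covariance by
at most $4/t$. This proves (\ref{eq.auto}).
\qed

\noindent
{\bf Proof of Corollary~\ref{persist}.}
Take $\zeta=\s_0(0)1_{\{\tau>s\}}$. It has mean zero, by the symmetry between
the two signs. On $\{\tau>s+t\}$ we have $\zeta\s_{s+t}(0)=1$, so that
\[
1_{\{\tau>s+t\}}\le\frac12\big(|\zeta|+\zeta\s_{s+t}(0)\big).
\]
By Corollary~\ref{auto},
\begin{equation}\label{eq.half}
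P(\tau>s+t)\le\frac12P(\tau>s)+C(s+\log t)\,t^{-1/6}(\log t)^{3/2}.
\end{equation}
Let $K=2^{8/3}$, and note that $K>6$. Set $s_j=2^{K^j}$, and apply
(\ref{eq.half}) with $s=s_j$ and $t=s_{j+1}-s_j\ge s_j^K/2$. The last term is
at most $Cs_j^{1-K/6}(\log s_j)^{3/2}$, which is at most $C4^{-j}$. By
induction,
\[
P(\tau>s_j)\le C2^{-j}\le C(\log s_{j+1})^{-3/8}.
\]
We conclude by monotonicity on each interval $[s_j,s_{j+1}]$.
\qed

\section{Example.}
\label{example}
We describe a code which proves Proposition~\ref{lower}. The two constant
configurations are absorbing, so $\CAP_N(t)\ge\log2$, and we may assume
$N\ge5$. Let $m=\lfloor(N-2)/3\rfloor$. For $0\le i\le m$, give the spin
$(-1)^i$ to all sites of the rows $3i+1$ and $3i+2$. Each site of such a band
has a strict majority of its neighbours in the same band, so the bands never
change. The rows above the last band play no role.

Each of the rows $3,6,\dots,3m$ lies between two bands of opposite signs.
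Away from the two ends of such a row, a site flips at rate $1/2$ times the
number of horizontal neighbours which disagree with it. This is the
one-dimensional voter model.

Let $\ell=\lceil2\sqrt t\,\rceil$, and assume first that $2\ell+1\le N$. In
each of these $m$ rows, choose $\lfloor N/(2\ell+1)\rfloor$ disjoint
intervals of $2\ell+1$ sites. Fill each interval with an independent fair
sign, and give the remaining sites the spin $+1$. In the voter model, the
spin at the centre of an interval at time $t$ is traced back in time along a
simple random walk of rate one (see \cite{liggett}). By Kolmogorov's
inequality, this walk reaches an end of the interval with probability at most
$t/\ell^2\le1/4$. So, at time $t$, the centre shows the sign of its interval
with probability at least $3/4$. By Fano's inequality and (\ref{eq.super}),
\[
\CAP_N(t)\ge c\,m\Big\lfloor\frac{N}{2\ell+1}\Big\rfloor.
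\]
For any $t$, we may instead fill each of the $m$ rows with a single fair
sign. The configuration is then frozen in these rows, and
$\CAP_N(t)\ge m\log2$. When $2\ell+1>N$ we have $N^2t^{-1/2}\le CN$, so the
two bounds together prove Proposition~\ref{lower}.
\qed

\begin{thebibliography}{99}
\bibitem{bray} Bray, A.J. Theory of phase-ordering kinetics.
{\em Adv. Phys.} {\bf 43} (1994).

\bibitem{cdn} Camia, F., De Santis, E. and Newman, C.M. Clusters and
recurrence in the two-dimensional zero-temperature stochastic Ising model.
{\em Ann. Appl. Probab.} {\bf 12} (2002). arXiv:math/0103050.

\bibitem{ct} Cover, T.M. and Thomas, J.A. {\em Elements of Information
Theory}, 2nd edition. Wiley (2006).

\bibitem{dsc} Diaconis, P. and Saloff-Coste, L. Logarithmic Sobolev
inequalities for finite Markov chains. {\em Ann. Appl. Probab.} {\bf 6}
(1996).

\bibitem{fh} Fisher, D.S. and Huse, D.A. Nonequilibrium dynamics of spin
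glasses. {\em Phys. Rev. B} {\bf 38} (1988).

\bibitem{gns} Gandolfi, A., Newman, C.M. and Stein, D.L. Zero-temperature
dynamics of $\pm J$ spin glasses and related models.
{\em Comm. Math. Phys.} {\bf 214} (2000).

\bibitem{gbp} Goldfeld, Z., Bresler, G. and Polyanskiy, Y. Information
storage in the stochastic Ising model. {\em IEEE Trans. Inform. Theory}
{\bf 67} (2021).

\bibitem{gpv} Guo, M.Z., Papanicolaou, G.C. and Varadhan, S.R.S. Nonlinear
diffusion limit for a system with nearest neighbor interactions.
{\em Comm. Math. Phys.} {\bf 118} (1988).

\bibitem{lst} Lacoin, H., Simenhaus, F. and Toninelli, F.L. Zero-temperature
2D stochastic Ising model and anisotropic curve-shortening flow.
{\em J. Eur. Math. Soc.} {\bf 16} (2014). arXiv:1112.3160.

\bibitem{ly} Lee, T.-Y. and Yau, H.-T. Logarithmic Sobolev inequality for
some models of random walks. {\em Ann. Probab.} {\bf 26} (1998).

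\bibitem{liggett} Liggett, T.M. {\em Interacting Particle Systems}.
Springer (1985).

\bibitem{nns} Nanda, S., Newman, C.M. and Stein, D.L. Dynamics of Ising spin
systems at zero temperature. In {\em On Dobrushin's Way: From Probability
Theory to Statistical Physics}. Amer. Math. Soc. (2000).

\bibitem{spohn} Spohn, H. Interface motion in models with stochastic
dynamics. {\em J. Statist. Phys.} {\bf 71} (1993).

\bibitem{stauffer} Stauffer, D. Ising spinodal decomposition at $T=0$ in one
to five dimensions. {\em J. Phys. A} {\bf 27} (1994).
\end{thebibliography}

\end{document}
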